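\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\given}{\,|\,}
\newcommand{\Rn}{\mathcal R_n}
\newcommand{\Rmle}{\mathcal R_n^{\rm MLE}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\title{Exact rates for nonparametric mixture MLEs under\\
Gaussian-smoothed optimal transport distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian smoothing of the optimal transport loss is known to turn the
logarithmic rate for estimating a mixing distribution into a polynomial one.
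For Poisson mixtures on $[0,\theta_*]$, we determine the minimax risk up to a
constant factor at every smoothing level $\sigma$, and we prove that the
nonparametric MLE attains it. The risk has order exactly $n^{-1/2}$ if
$\sigma^2\ge\theta_*$. If $\sigma^2<\theta_*$, it has order
$n^{-1/2}(\theta_*/\sigma^2)^{k_n/2}k_n^{-3/4}$ for an explicit
$k_n\sim\log n/\log\log n$, so that no estimator comes within a power of
$\log n$ of the parametric rate. For every discrete exponential family, we show
that the MLE is minimax up to a factor $\sqrt{\log n}$, and we find the optimal
exponent for negative binomial and Conway--Maxwell--Poisson mixtures. The exact
upper bounds come from a complex-analytic study of the gradient of the
likelihood at the MLE.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that the counts $X_1,\dots,X_n$ are i.i.d.\ with mass function
\begin{equation}\label{eq:model}
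h_Q(x):=\int f(x\given\theta)\,\dd Q(\theta),\qquad
f(x\given\theta)=g(\theta)w(x)\theta^x,\qquad x=0,1,2,\dots
\end{equation}
The weights $w(x)>0$ are known, and $1/g(\theta)=\sum_xw(x)\theta^x$ has radius
of convergence $\theta_r\in(0,\infty]$. The \emph{mixing distribution} $Q$ is an
unknown probability measure on a known interval $[0,\theta_*]$, where
$0<\theta_*<\theta_r$. The Poisson model is the case $w(x)=1/x!$. A
nonparametric maximum likelihood estimator (MLE) of $Q$ is any
\[
\hat Q\in\mathop{\rm argmax}_{Q'\text{ on }[0,\theta_*]}\
\sum_{i=1}^n\log h_{Q'}(X_i).
\]

In unsmoothed metrics, $Q$ can only be recovered at logarithmic rates
\citep{zhang1995,miao2024}. \citet{hms} proposed to measure the error in the
Gaussian-smoothed optimal transport (GOT) distance $W_1^\sigma$ of
\citet{goldfeld2020}. Write
\[
\Rmle:=\sup_Q\E W_1^\sigma(Q,\hat Q),\qquad
\Rn:=\inf_{\tilde Q}\sup_Q\E W_1^\sigma(Q,\tilde Q)
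\]
for the risk of the MLE and the minimax risk. The main theorem of \citet{hms}
says that $\Rmle\le Cn^{-c}$ for some $c>0$, under growth conditions on $w$. In
the Poisson model, any $c<1/10$ is allowed. \citet{teh2023} raised this to any
$c<1/4$. The best Poisson bound that we know of is due to \citet{lim2024}:
\begin{equation}\label{eq:limhan}
\Rmle\le
\begin{cases}
n^{-1/2}\,{\rm polylog}(n),&\sigma^2\ge4\theta_*,\\
n^{-1/2+8\log(4\theta_*/\sigma^2)/\log\log n}\,{\rm polylog}(n),
&\sigma^2<4\theta_*.
\end{cases}
\end{equation}
For other families they obtain an unspecified polynomial rate. These results
leave open whether either excess factor in \eqref{eq:limhan} is necessary, and
whether the MLE is optimal.

This paper answers both questions. With
\begin{equation}\label{eq:kn}
k_n:=\max\big\{k\ge0:\ k!\,(16/\theta_*)^k\le n\big\}
\sim\frac{\log n}{\log\log n},
\end{equation}
we prove that in the Poisson model, for every $\sigma>0$,
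\[
\Rmle\asymp\Rn\asymp
n^{-1/2}\max\Big\{1,\ (\theta_*/\sigma^2)^{k_n/2}\,k_n^{-3/4}\Big\}.
\]
We also improve the exponent of \citet{hms} for every family covered by their
theorem.

The bounds of \citet{teh2023} and \citet{lim2024} pass through the error of
$h_{\hat Q}$ as an estimator of $h_Q$. In Hellinger distance, that error has
worst-case order $\sqrt{k_n/n}$ \citep{pw2021,jana2022}, so this route loses a
logarithmic factor. Our main technical step is to show that the first-order
conditions force the MLE to reproduce the low-order empirical moments almost
exactly. Only a few coordinates are then left to be controlled by the size of
the likelihood.

\medskip\noindent{\bf Notation.}
We abbreviate $a:=\theta_*$. For a finite signed measure $\mu$ on $[0,a]$, we
define $h_\mu$ as in \eqref{eq:model}. For sequences $b$ and $d$, put
$(b,d):=\sum_xb(x)d(x)$. The standard normal density and distribution function
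are $\phi$ and $\Phi$, and $\phi_\sigma$ is the density of
$\mathcal N(0,\sigma^2)$. The point mass at $t$ is $\delta_t$, and $0/0:=0$. The
letters $C$ and $c$ denote positive constants that may change from line to line.
They depend only on $\theta_*$, $\sigma$ and $w$, as do the constants implicit
in $\asymp$. All risk bounds are for sufficiently large $n$.

\medskip\noindent{\bf Paper organization.}
Section~\ref{sec:prelim} recalls what we need about the MLE and the GOT
distance. Section~\ref{sec:main} states the results and explains the method. The
theorems are proved in Section~\ref{sec:proofs}, and the lemmas in
Section~\ref{sec:aux}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nonparametric mixture MLEs}

Let $p$ be the empirical mass function of the sample. Set
\[
h:=h_Q,\qquad \hat h:=h_{\hat Q},\qquad \Delta:=h-\hat h,\qquad
Z_x:=\sqrt n\,\frac{p(x)-h(x)}{\sqrt{h(x)}},
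\]
so that $\E Z_x^2\le1$. We compare mixtures in the Le Cam distance
\[
D(Q,Q')^2:=\sum_x\frac{(h_Q(x)-h_{Q'}(x))^2}{h_Q(x)+h_{Q'}(x)},
\qquad D:=D(Q,\hat Q).
\]
Since $|\Delta|\le D(h+\hat h)^{1/2}$ and $h+\hat h=2\min(h,\hat h)+|\Delta|$, we
have pointwise
\begin{equation}\label{eq:min}
h+\hat h\le4\min(h,\hat h)+D^2 .
\end{equation}
The residual and the \emph{gradient function} of the MLE are
\[
r(x):=\frac{p(x)}{\hat h(x)}-1,\qquad
\psi(\theta):=\sum_xr(x)f(x\given\theta).
\]
Part (a) of the next lemma is classical \citep{lindsay1995}. Part (b) is the
basic inequality for convex models of \citet{vdg1996}. The Poisson rate in (c)
is that of \citet{jana2022}; for other families, compare \citet{bbw2025}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] $\psi\le0$ on $[0,a]$, and $\psi=0$ on the support of $\hat Q$.
\item[(b)] $\frac12D^2\le\sum_x|p-h|\,|\Delta|/(h+\hat h)$.
\item[(c)] For every $M\ge0$,
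$D^2\le\frac4n\sum_{x\le M}Z_x^2+4\sum_{x>M}|p(x)-h(x)|$.
Consequently $\E D^2\le C(\log n)/n$. In the Poisson model,
$\E D^2\le Ck_n/n$.
\end{itemize}
\end{lemma}

\subsection{The GOT distance}

The GOT distance is the Wasserstein-1 distance between
$Q*\mathcal N(0,\sigma^2)$ and $Q'*\mathcal N(0,\sigma^2)$. Writing
$\ell_\sigma:=\ell*\phi_\sigma$, we have
\begin{equation}\label{eq:got}
W_1^\sigma(Q,Q')=\sup_{\ell\ 1\text{-Lipschitz}}\int\ell_\sigma\,\dd(Q-Q')
=\int_{\mathbb R}\Big|\int\Phi\Big(\frac{y-\theta}\sigma\Big)
\dd(Q-Q')(\theta)\Big|\,\dd y .
\end{equation}
It is nonincreasing in $\sigma$, because convolution contracts $W_1$. The test
functions $t^{-1}\cos(t\theta+\text{const})$ show that
\begin{equation}\label{eq:fourier}
W_1^\sigma(Q,Q')\ge\frac{e^{-\sigma^2t^2/2}}t\,
\Big|\int e^{\ii t\theta}\,\dd(Q-Q')\Big|\qquad\text{for all }t>0.
\end{equation}
Our lower bounds use Le Cam's method, in the modulus-of-continuity form of
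\citet{donoho1991}.

\begin{lemma}\label{lem:twopoint}
For all $Q,Q'$ on $[0,a]$,
$W_1^\sigma(Q,Q')\le16\,\Rn\max\{1,\sqrt n\,D(Q,Q')\}$. In particular,
$\Rn\ge cn^{-1/2}$.
\end{lemma}

\section{Main results}\label{sec:main}

Our first theorem settles the Poisson model.

\begin{theorem}\label{thm:poisson}
Let $f(x\given\theta)=e^{-\theta}\theta^x/x!$, and let $k_n$ be given by
\eqref{eq:kn}.
\begin{itemize}
\item[(a)] If $\sigma^2\ge\theta_*$, then $\Rmle\asymp\Rn\asymp n^{-1/2}$.
\item[(b)] If $\sigma^2<\theta_*$, then
$\Rmle\asymp\Rn\asymp n^{-1/2}(\theta_*/\sigma^2)^{k_n/2}\,k_n^{-3/4}$.
\end{itemize}
\end{theorem}

\begin{remark}
\citet[Remark 3.2]{hms} conjectured that the root-$n$ rate is out of reach for
every $\sigma$. \citet{lim2024} discuss the opposite conjecture, that it holds
up to logarithmic factors. In the Poisson model, each is right on one side of
$\sigma^2=\theta_*$. Indeed, the rate in (b) is
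\[
n^{-1/2}\exp\Big\{\Big(\frac12\log\frac{\theta_*}{\sigma^2}+o(1)\Big)
\frac{\log n}{\log\log n}\Big\}.
\]
The ratio $\theta_*/\sigma^2$ already appears in the $n^{-1/4+o(1)}$ upper bound
of \citet{teh2023}.
\end{remark}

\begin{remark}
Root-$n$ results for functionals of the Poisson MLE are known for certain fixed
$Q$. \citet{lambert1984} treat $Q$ with infinite support and enough mass near
the origin, and \citet{zv2026} treat $Q$ with finite support.
Theorem~\ref{thm:poisson}(a) is uniform over all $Q$. For Gaussian mixtures, the
optimality of the MLE in Hellinger distance is studied by \citet{hm2026}.
\end{remark}

The second theorem concerns general weights. Conditions (i) and (ii) below are
the hypotheses of \citet[Theorem 3.1]{hms}.

\begin{theorem}\label{thm:general}
Consider the model \eqref{eq:model}, and let $\sigma>0$.
\begin{itemize}
\item[(a)] With no condition on $w$, we have $\Rmle\le C\sqrt{\log n}\;\Rn$.
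\item[(b)] Suppose that, for some positive constants and all $x\ge1$, one of the
following holds:
\begin{itemize}
\item[(i)] $1/w(x)\le C_1C_2^x$, in which case put
$c_*:=\log(\theta_r/\theta_*)/\log(C_2/\theta_*)$;
\item[(ii)] $c_1c_2^xx^{c_3x}\le1/w(x)\le C_1C_2^xx^{C_3x}$, in which case put
$c_*:=\min\{c_3,1/2\}/C_3$.
\end{itemize}
If $c_*>1/2$, then $\Rn\asymp n^{-1/2}$ and $\Rmle\le C\sqrt{(\log n)/n}$. If
$c_*\le1/2$, then $\Rmle\le n^{-c_*+o(1)}$.
\item[(c)] Under (ii), $\Rn\ge n^{-1/(2c_3)-o(1)}$.
\end{itemize}
\end{theorem}

\begin{remark}
For negative binomial mixtures, $\theta_r=1$ and (i) holds with any $C_2>1$.
Hence $\Rn\asymp n^{-1/2}$ for all $\theta_*<1$ and $\sigma>0$, whereas the
exponent of \citet{hms} is below $1/6$. If (ii) holds with $c_3=C_3=\gamma$, as
it does for the Conway--Maxwell--Poisson weights $w(x)=(x!)^{-\gamma}$, then
both $\Rn$ and $\Rmle$ equal $n^{-1/(2\max\{1,\gamma\})+o(1)}$. The optimal
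exponent is thus below $1/2$ exactly when $\gamma>1$.

Two questions remain open. We do not know whether the factor $\sqrt{\log n}$ can
be removed outside the Poisson model. Nor do we claim that an exponent $c_*<1/2$
is sharp under (i), or under (ii) with $c_3<C_3$.
\end{remark}

We now explain the proof of Theorem~\ref{thm:poisson}. Let
$P(x):=e^{-a}a^x/x!$, and define
\[
\|b\|_P^2:=\sum_xb(x)^2P(x),\qquad \|d\|_*^2:=\sum_xd(x)^2/P(x).
\]
Every Poisson mixture on $[0,a]$ is at most $e^aP$. It follows that
\begin{equation}\label{eq:dom}
\|\Delta\|_*\le CD,\qquad \E(b,p-h)^2\le e^a\|b\|_P^2/n .
\end{equation}
Let $b_j$ be the Charlier polynomials, which are orthonormal in $L^2(P)$. Up to
a power of $j$, the GOT distance gives weight $(a/\sigma^2)^{j/2}$ to the
coordinate $(b_j,\Delta)$. This accounts for the threshold. To avoid losing a
logarithm, we use the atoms of $\hat Q$ in two opposite ways. If there are few
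atoms, then $\Delta$ is essentially low-dimensional. If there are many, then
$\psi$ has many zeros and must be very small, so that $\hat h$ agrees with $p$
in its first coordinates. The following lemma combines the two effects.

\begin{lemma}[Agreement of the MLE with the empirical moments]\label{lem:key}
Consider the Poisson model, and put
$S:=\sup_{M\ge0}\{(M+1)^{-1}\sum_{x\le M}Z_x^2\}^{1/2}$. Unless all $X_i$ are
zero, there is a data-dependent integer $J\ge0$ such that
\[
\sum_{j=1}^J|(b_j,p-\hat h)|\le\frac{CS}{\sqrt n},\qquad
\|\Delta\|_*\le CS\sqrt{\frac{J+1}n}+CD^2 .
\]
\end{lemma}

The bound in the case of few atoms is a moment comparison of the kind used by
\citet{wu2020} and \citet{zv2026}. The use of complex analysis on the zeros of
$\psi$ goes back to \citet{pw2020}, who bounded the number of atoms in this way.

When $\sigma^2<a$, the loss is dominated by the coordinates with $j$ near $k_n$,
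beyond which the support constraint makes them negligible. For this regime we
show that $\psi$ and the Cauchy transform of a tilt of $Q-\hat Q$ cannot both be
large; see \eqref{eq:product}. A large error in coordinate $j$ therefore forces
the score equations to hold in all but $O(|j-k_n|+1)$ of the relevant
directions.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:poisson}(a)}

The lower bound is in Lemma~\ref{lem:twopoint}. For the upper bound we may
assume $\sigma^2=a$. If all $X_i$ are zero, then $\hat Q=\delta_0$, and the loss
is at most $\int\theta\,\dd Q\le C(1-h(0))$. This event contributes at most
$C(1-h(0))h(0)^n\le C/n$ to the risk, and we exclude it from now on.

Let $H_j:=(-1)^j\phi^{(j)}/(\phi\sqrt{j!})$ be the orthonormal Hermite
polynomials in $L^2(\phi)$. By Lemma~\ref{lem:charlier} with $\theta_0=a$,
\[
\xi_j:=(b_j,\Delta)=(j!\,a^j)^{-1/2}\int(\theta-a)^j\,\dd(Q-\hat Q).
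\]
Expanding $\Phi$ in \eqref{eq:got} in powers of $\theta-a$ gives
\[
W_1^\sigma(Q,\hat Q)=\sigma\Big\|\sum_{j\ge1}\xi_j\,j^{-1/2}H_{j-1}
\Big\|_{L^1(\phi)} .
\]
Take $J$ from Lemma~\ref{lem:key}, and let $2^{L_0}$ be the largest power of two
not exceeding $J+1$. For $j<2^{L_0}$, write $\xi_j=(b_j,p-\hat h)-\zeta_j$ with
$\zeta_j:=(b_j,p-h)$. Bound the terms with $j\ge2^{L_0}$ in $L^2(\phi)$. With
\[
Y_L:=\Big\|\sum_{2^L\le j<2^{L+1}}\zeta_j\,j^{-1/2}H_{j-1}\Big\|_{L^1(\phi)},
\]
we obtain
\[
\frac{W_1^\sigma(Q,\hat Q)}\sigma
\le\sum_{j=1}^J|(b_j,p-\hat h)|+\sum_{L\ge0}Y_L+2^{-L_0/2}\|\Delta\|_*
\le\frac{CS}{\sqrt n}+CD^2+\sum_{L\ge0}Y_L .
\]
By \eqref{eq:dom} and Lemma~\ref{lem:hermite},
\[
\E Y_L\le\frac C{\sqrt n}\int\Big(\sum_{2^L\le j<2^{L+1}}
\frac{H_{j-1}(u)^2\phi(u)^2}j\Big)^{1/2}\dd u\le\frac{C2^{-L/4}}{\sqrt n}.
\]
Finally, $\E S\le C$ by Lemma~\ref{lem:maximal}, and $\E D^2\le Ck_n/n$. \qed

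\subsection{Proof of Theorem \ref{thm:poisson}(b)}\label{sec:proofb}

Put $k:=k_n$ and $\rho:=\sqrt a/\sigma>1$. We parametrize $[0,a]$ by
$s:=4\theta/a-2\in[-2,2]$, and we set
\[
v(\theta):=e^{3a/8-\theta/2},\qquad \epsilon_j:=(a/16)^{j/2}/\sqrt{j!}\,.
\]
In this subsection, $(b_j)$ is the orthonormal basis of Lemma~\ref{lem:charlier}
with $\theta_0=a/2$. Thus
$(b_j,f(\cdot\given\theta))=v(\theta)\epsilon_js^j$. Let $U_j$ be the monic
Chebyshev polynomials of the second kind on $[-2,2]$, defined by
$\sum_jU_j(s)z^j=(1-sz+z^2)^{-1}$. They satisfy $|U_j|\le j+1$ on $[-2,2]$, and
they are orthonormal for the measure $\sqrt{4-s^2}\,\dd s/(2\pi)$. Define
\[
\eta_j(\mu):=\epsilon_j\int U_jv\,\dd\mu,\qquad
\dd\mu_l:=\frac{U_l(s)\sqrt{4-s^2}}{2\pi\epsilon_lv}\,\dd s,\qquad
d_l:=h_{\mu_l}.
\]
Then $\eta_j(\mu_l)=\mathbf 1\{j=l\}$. Moreover $\eta_j(\mu)=(B_j,h_\mu)$ for a
linear combination $B_j$ of $b_0,\dots,b_j$. The properties of these coordinates
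that we need are collected in Lemma~\ref{lem:cheb}.

By \eqref{eq:kn}, $\epsilon_{k+1}<n^{-1/2}\le\epsilon_k$. Also
$\epsilon_l/\epsilon_{l+1}=4\sqrt{(l+1)/a}$. Hence, for large $n$,
\begin{equation}\label{eq:eps}
k^{i/3}\le\sqrt n\,\epsilon_{k-i}\le k^{i+1}\quad(0\le i\le k/2),\qquad
k^{-i}\le\sqrt n\,\epsilon_{k+i}\le k^{-(i-1)/3}\quad(1\le i\le k).
\end{equation}
We will also use the following fact. For fixed $q>0$, the sequence
$q^l/\epsilon_l$ is log-convex and unbounded. So for large $n$ and any
$l_0\ge k/2$, its maximum over $0\le l\le l_0$ is attained at $l_0$.

Steps 1--5 prove the upper bound, and Step 6 proves the lower bound. We choose
large integers $A$, $A_1$, $A_2$ along the way. Constants $C$ in exponents of
$k$ do not depend on them, but the threshold for $n$ may.

\medskip\noindent{\bf Step 1. Reduction to one coordinate.}
Write $\eta_l:=\eta_l(Q-\hat Q)$ and $K:=k+A$, where $A\ge9$. Since
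$|\eta_l|\le C(l+1)\epsilon_l$, it follows from \eqref{eq:eps} that
\begin{equation}\label{eq:tail}
\sum_{l>K}\rho^{l-k}|\eta_l|\le k^{2-A/3}n^{-1/2}.
\end{equation}
Next, $|\eta_l|\le CD$ by Lemma~\ref{lem:cheb}(a) and \eqref{eq:dom}. Hence
\[
\sum_{l<k-\sqrt k}\rho^l\,\E|\eta_l|\le C\rho^{k-\sqrt k}\sqrt{k/n}
=o\big(\rho^kk^{-3/4}n^{-1/2}\big).
\]
By Lemma~\ref{lem:cheb}(b), the upper bound will follow once we prove
\begin{equation}\label{eq:claim}
\E|\eta_j|\le C\sqrt{m/n}\qquad\text{for }k-\sqrt k\le j\le K,
\quad\text{where }m:=|j-k|+1 .
\end{equation}
Fix such a $j$.

\medskip\noindent{\bf Step 2. Reduction to heavy tails and a good event.}
The ratio $\beta(x):=h(x)/P(x)=\int(\theta/a)^xe^{a-\theta}\dd Q$ is
nonincreasing and at most $e^a$. The same holds for $\hat\beta:=\hat h/P$. Let
$x_0:=\lceil k/4\rceil$. Then $P(x_0)=n^{-1/4+o(1)}\ge n^{-1/3}$.

Suppose first that $\beta(x_0)\le1/k$. By \eqref{eq:min},
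$\beta(x)+\hat\beta(x)\le4/k+n^{1/3}D^2$ for $x\ge x_0$. By
Lemma~\ref{lem:cheb}(c), $\sum_{x\le x_0}B_j(x)^2P(x)\le e^{-k/2}$. The
Cauchy--Schwarz inequality gives
\[
|\eta_j|\le D\Big(\sum_xB_j^2\,(h+\hat h)\Big)^{1/2}
\le CD\,(k^{-1/2}+n^{1/6}D).
\]
Since $\E D^2\le Ck/n$, this proves \eqref{eq:claim}.

From now on, assume $\beta(x_0)>1/k$. Let $\mathcal G$ be the event that
$\sum_{x\le2k}Z_x^2\le k^3$ and $\max_iX_i\le2k$. We have
$\sum_{x>2k}P(x)\le n^{-3/2}$, so $\Prob(\mathcal G^c)\le C/k^2$. Hence
$\E[|\eta_j|;\mathcal G^c]\le Cn^{-1/2}$ by Cauchy--Schwarz. It remains to bound
$|\eta_j|$ on the event
\[
\mathcal G_j:=\mathcal G\cap\{|\eta_j|\ge n^{-1/2}\},
\]
on which we work in Steps 3--5.

On $\mathcal G$, Lemma~\ref{lem:basic}(c) gives $D^2\le5k^3/n$, and then
\eqref{eq:min} gives $\hat\beta(x_0)\ge1/(5k)$. By Jensen's inequality,
$\beta(8x_0)\ge\beta(x_0)^8/\beta(0)^7$, and likewise for $\hat\beta$. So
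$\beta,\hat\beta\ge ck^{-8}$ on $[0,2k]$. Since $r(x)=-1$ for $x>2k$, we conclude
that
\begin{equation}\label{eq:good}
\|\Delta\|_*+\|p-\hat h\|_*+\|r\|_P+\max_l|\eta_l|\le k^Cn^{-1/2}.
\end{equation}

\medskip\noindent{\bf Step 3. A product inequality.}
Let $\nu$ be the measure $v\,\dd(Q-\hat Q)$, written in the variable $s$. Put
$r_l:=(b_l,rP)$ and $\xi_l:=(b_l,\Delta)=\epsilon_l\int s^l\dd\nu$. By Parseval's
identity, $\Psi:=\psi/v$ is the entire function
$\Psi(s)=\sum_lr_l\epsilon_ls^l$. For $1/4\le|z|\le1/2$ and $\zeta:=z+1/z$,
\[
\int\frac{\dd\nu(s)}{\zeta-s}=zT(z),\qquad\text{where}\quad
T(z):=\sum_{l\ge0}t_lz^l,\quad t_l:=\eta_l/\epsilon_l .
\]
Therefore
\[
z\Psi(\zeta)T(z)=\int\frac{\Psi(s)}{\zeta-s}\,\dd\nu(s)
+\int\frac{\Psi(\zeta)-\Psi(s)}{\zeta-s}\,\dd\nu(s).
\]
In the first integral, $|\zeta-s|\ge1/2$. Lemma~\ref{lem:basic}(a) gives
\[
\int|\Psi|\,\dd|\nu|\le-\int\psi\,\dd Q=-(r,\Delta)\le\|r\|_P\|\Delta\|_* .
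\]
The second integral equals
$\sum_{i,l\ge0}\zeta^ir_{l+i+1}\xi_l\,\epsilon_{l+i+1}/\epsilon_l$. Because
$\epsilon_{l+i+1}\le\epsilon_l\epsilon_{i+1}$, its modulus is at most
$\|r\|_P\|\Delta\|_*\sum_i\epsilon_{i+1}|\zeta|^i$. Thus
\begin{equation}\label{eq:product}
|\Psi(z+1/z)|\,|T(z)|\le C\|r\|_P\|\Delta\|_*\le k^C/n
\qquad\text{for }1/4\le|z|\le1/2 .
\end{equation}

\medskip\noindent{\bf Step 4. The low-order score equations.}
Let $j_1:=k-A_1m$ and $T_1(z):=\sum_{l\ge j_1}t_lz^{l-j_1}$. Since
$|t_l|\le C(l+1)$, we have $|T_1|\le k^2$ on $|z|\le3/4$. On $\mathcal G_j$,
\eqref{eq:eps} gives $|t_j|\ge k^{-m}$. By Cauchy's inequality,
\[
\max_{|z|=1/4}|T_1|\ge k^{-m}4^{-(A_1+1)m}\ge k^{-2m}.
\]
Apply Lemma~\ref{lem:cartan} to $T_1/k^2$. It yields a radius
$\tau\in[1/4,1/2]$ such that $|T_1|\ge k^{-4C_0m}$ on $|z|=\tau$, where $C_0$ is
absolute. On the same circle, \eqref{eq:good} and \eqref{eq:eps} give
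\[
|z^{-j_1}T(z)-T_1(z)|\le\frac{k^C}{\sqrt n}\sum_{l<j_1}
\frac{4^{j_1-l}}{\epsilon_l}
\le\frac{k^{C+1}}{\sqrt n\,\epsilon_{j_1}}\le k^{C+1-A_1m/3}.
\]
Choose $A_1$ so that the right side is at most $\frac12k^{-4C_0m}$. Then
\eqref{eq:product} shows that $|\Psi(z+1/z)|\le k^{Cm}\tau^{-j_1}/n$ on
$|z|=\tau$.

Now $(r,d_l)=\int\Psi v\,\dd\mu_l$. Put $J:=k-A_2m$, where $A_2\ge A_1$. For
$l\le J$, Lemma~\ref{lem:cheb}(d) gives
\[
|(r,d_l)|\le\frac{2k^{Cm}4^{j_1-l}}{n\,\epsilon_l}
\le\frac{2k^{Cm}4^{j_1-J}}{n\,\epsilon_J}
\le2k^{Cm}4^{A_2m}k^{-A_2m/3}n^{-1/2}.
\]
If $A_2$ is large enough in terms of $A$, we obtain
\begin{equation}\label{eq:score}
\max_{l\le J}|(r,d_l)|\le k^{-A}n^{-1/2}.
\end{equation}

\medskip\noindent{\bf Step 5. The remaining directions.}
Let $\tilde h:=h$ on $[0,2k]$ and $\tilde h:=P$ elsewhere. Define the
deterministic inner product $\langle d,d'\rangle:=\sum_xd(x)d'(x)/\tilde h(x)$,
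with norm $\|\cdot\|$. Step 2 shows that
$c\|d\|_*\le\|d\|\le Ck^4\|d\|_*$. Let $V:={\rm span}\{d_l:l<J\}$, and let $W$ be
the orthogonal complement of $V$ in ${\rm span}\{d_l:l\le K\}$. Both spaces are
deterministic, and $\dim W\le Cm$. Decompose
\[
\Delta=\Delta_V+\Delta_W+\Delta',\qquad\text{where}\quad
\Delta_V+\Delta_W=\sum_{l\le K}\eta_ld_l,\quad\Delta_V\in V,\quad\Delta_W\in W.
\]
By Lemma~\ref{lem:cheb}(a) and \eqref{eq:tail},
$\|\Delta'\|_*\le k^{C-A/3}n^{-1/2}$. By the same lemma and \eqref{eq:good}, both
$\Delta_V$ and $\Delta_W$ have norm at most $k^Cn^{-1/2}$, and so do their
coefficient vectors in the basis $(d_l)$. Since $(r,\Delta)\le0$,
\eqref{eq:score} gives
\begin{equation}\label{eq:vi}
(r,\Delta_W)\le|(r,\Delta_V)|+|(r,\Delta')|\le k^{C-A/3}/n .
\end{equation}

Next we replace the random weight $\hat h$ in $r$ by $\tilde h$. For $x\le2k$ and
$l\le K$, Lemma~\ref{lem:cheb}(c) gives
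\[
|d_l(x)|/P(x)\le Ce^{k/2-K}/\epsilon_K\le Ce^{-k/2}k^A\sqrt n .
\]
Hence $|\Delta_W|\le e^{-k/3}P$ on $[0,2k]$. On that range,
$r-(p-\hat h)/\tilde h=(p-\hat h)\Delta/(h\hat h)$. For $x>2k$, the same
difference equals $\hat\beta-1$, which is bounded. Therefore
\[
|(r,\Delta_W)-\langle p-\hat h,\Delta_W\rangle|
\le Ck^{16}e^{-k/3}\|p-\hat h\|_*\|\Delta\|_*+Cn^{-3/4}\|\Delta_W\|_*=o(1/n).
\]
Substitute $p-\hat h=(p-h)+\Delta_V+\Delta_W+\Delta'$ and use \eqref{eq:vi}. For
$A$ large enough, this gives
\[
\|\Delta_W\|^2\le|\langle p-h,\Delta_W\rangle|+1/n .
\]
So $\|\Delta_W\|\le\|\Pi_W(p-h)\|+n^{-1/2}$, where $\Pi_W$ is the orthogonal
projection onto $W$. Since $J\le j\le K$, we have $\eta_j=(B_j,\Delta_W)$. Hence,
on $\mathcal G_j$,
\[
|\eta_j|\le C\|\Pi_W(p-h)\|+Cn^{-1/2}.
\]
Finally, $h\le e^a\tilde h$ implies $\E\|\Pi_W(p-h)\|^2\le e^a(\dim W)/n$. This
proves \eqref{eq:claim}.

\medskip\noindent{\bf Step 6. The lower bound.}
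Let $\bar d:=\mu_k([0,a])=\sum_xd_k(x)$. Then $|\bar d|\le\|d_k\|_*\le C$. The
Lebesgue density of $\mu_k$ is bounded by $C/\epsilon_k\le C\sqrt n$. So for a
small constant $c_0>0$,
\[
Q_\pm:=\tfrac12\delta_a+\tfrac12{\rm Unif}[0,a]
\pm c_0n^{-1/2}(\mu_k-\bar d\,\delta_a)
\]
are probability measures. Since $h_{Q_+}+h_{Q_-}\ge P$, we also have
\[
D(Q_+,Q_-)\le2c_0n^{-1/2}\|d_k-\bar dP\|_*\le n^{-1/2}.
\]
Put $t:=\sqrt k/\sigma$ and $y:=(a/4)(\ii t+1/2)$. Expanding $e^{ys}$ and using
\eqref{eq:chebid} below,
\[
\Big|\int e^{\ii t\theta}\dd\mu_k\Big|
=\frac{e^{-a/8}}{\epsilon_k}\,\frac{|y|^k}{k!}\,
\Big|\sum_{i\ge0}\frac{y^{2i}\,(k+1)!}{i!\,(k+i+1)!}\Big| .
\]
As $n\to\infty$, $y^2/k\to-a^2/(16\sigma^2)$. By dominated convergence, the
series tends to $e^{-a^2/(16\sigma^2)}>0$. Since $|y|\ge at/4$, the left side is
at least
\[
c\rho^kk^{k/2}/\sqrt{k!}\ge c\rho^ke^{k/2}k^{-1/4},
\]
which dominates $|\bar d|$. Now \eqref{eq:fourier} gives
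$W_1^\sigma(Q_+,Q_-)\ge cn^{-1/2}\rho^kk^{-3/4}$, and Lemma~\ref{lem:twopoint}
completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:general}}

\noindent{\bf Part (a).} Apply Lemma~\ref{lem:twopoint} to the pair
$(Q,\hat Q)$, and use Lemma~\ref{lem:basic}(c).

\medskip\noindent{\bf Part (b).} Let $\ell$ be 1-Lipschitz, normalized so that
$\ell_\sigma(0)=0$. For $j\ge1$,
$|\ell_\sigma^{(j)}|\le\|\phi_\sigma^{(j-1)}\|_1\le\sigma^{1-j}\sqrt{j!}$. So the
$x$-th Taylor coefficient of $\ell_\sigma/g$ at $0$ is bounded in modulus by
\[
G_x:=\sum_{j=1}^xw(x-j)\,\sigma^{1-j}/\sqrt{j!}\,.
\]
Integrating the Taylor series against $g\,\dd(Q-Q')$ yields
\begin{equation}\label{eq:l1}
W_1^\sigma(Q,Q')\le\sum_xG_x\,|h_Q(x)-h_{Q'}(x)|/w(x).
\end{equation}
Every mixture is at most $g(0)w(x)a^x$. Hence
\[
|h_Q(x)-h_{Q'}(x)|/w(x)\le C\min\big\{a^x,\ D(Q,Q')\sqrt{a^x/w(x)}\big\}.
\]
For $0<\kappa\le1$, it follows that
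\[
W_1^\sigma(Q,Q')\le C\,\Sigma_\kappa\,D(Q,Q')^\kappa,\qquad
\Sigma_\kappa:=\sum_xG_x\,a^x\,\{a^xw(x)\}^{-\kappa/2}.
\]
Under (i), $a<\theta_r\le C_2$, and $G_x=O(R^{-x})$ for every $R<\theta_r$. So
$\Sigma_\kappa$ is finite if $a(C_2/a)^{\kappa/2}<\theta_r$. Under (ii), the
inequality $x!\le2^xj!(x-j)!$ gives $G_x\le C^x(x!)^{-\min\{c_3,1/2\}}$. So
$\Sigma_\kappa$ is finite if $\kappa C_3/2<\min\{c_3,1/2\}$. In both cases the
condition is $\kappa/2<c_*$. The bounds on $\Rmle$ now follow from
Lemma~\ref{lem:basic}(c) and Jensen's inequality.

If $c_*>1/2$, let $\tilde Q$ minimize $\sum_xG_x|h_{\tilde Q}(x)-p(x)|/w(x)$ to
within $n^{-1/2}$. By \eqref{eq:l1},
\[
\E W_1^\sigma(Q,\tilde Q)\le n^{-1/2}+2\sum_xG_x\,\E|p(x)-h(x)|/w(x)
\le(1+C\Sigma_1)\,n^{-1/2}.
\]
Together with Lemma~\ref{lem:twopoint}, this gives $\Rn\asymp n^{-1/2}$.

\medskip\noindent{\bf Part (c).} For a large integer $k$, let $\theta_i:=ia/k$,
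$0\le i\le k$. Choose reals $\alpha_0,\dots,\alpha_k$ with
$\sum_i|\alpha_i|=2$ that satisfy the $k$ linear equations
\[
\sum_i\alpha_i=0,\qquad
\sum_i\alpha_if(x\given\theta_i)=0\quad(0\le x\le k-2).
\]
Let $Q$ and $Q'$ be the positive and negative parts of
$\sum_i\alpha_i\delta_{\theta_i}$. Then
\[
D(Q,Q')^2\le2g(0)\sum_{x\ge k-1}w(x)a^x\le C^kk^{-c_3k}.
\]
We can make this at most $1/n$ with $k\log k\sim(\log n)/c_3$.

Interpolate the polynomial $\sum_i\alpha_iz^i$ at the points
$z_l:=\exp(\ii t_la/k)$, where $t_l:=l/\sqrt k$ and $0\le l\le k$. Since
$|z_l-z_{l'}|\ge c|l-l'|k^{-3/2}$, the coefficients of the $l$-th Lagrange
polynomial have absolute sum at most
\[
C^kk^{3k/2}/\{l!(k-l)!\}\le C^kk^{k/2}.
\]
Hence $|\int e^{\ii t_l\theta}\dd(Q-Q')|\ge C^{-k}k^{-k/2}$ for some $l$, and
necessarily $l\ge1$. Since $t_l\le\sqrt k$, \eqref{eq:fourier} gives
$W_1^\sigma(Q,Q')\ge C^{-k}k^{-k/2}=n^{-1/(2c_3)-o(1)}$. Apply
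Lemma~\ref{lem:twopoint}. \qed

\section{Auxiliary results}\label{sec:aux}

\subsection{Auxiliary lemmas}

Lemmas \ref{lem:charlier}--\ref{lem:cheb} concern the Poisson model.

\begin{lemma}\label{lem:charlier}
Let $(\theta_0,v(\theta))$ be either $(a,1)$ or $(a/2,e^{3a/8-\theta/2})$. There
is an orthonormal basis $(b_j)_{j\ge0}$ of $L^2(P)$ such that
\[
(b_j,f(\cdot\given\theta))=v(\theta)(\theta-\theta_0)^j/\sqrt{j!\,a^j}.
\]
For $\theta_0=a$ these are the Charlier polynomials, and
$|b_j(x)|\le C^j(1+\sqrt j)^x$ for $j\ge1$.
\end{lemma}

\begin{lemma}\label{lem:maximal}
The variable $S$ of Lemma~\ref{lem:key} satisfies $\sup_Q\E S\le C$.
\end{lemma}

\begin{lemma}\label{lem:cheb}
In the notation of Section~\ref{sec:proofb}, the following hold.
\begin{itemize}
\item[(a)] $\|B_j\|_P\le C$, and $\|h_\mu\|_*^2\asymp\sum_j\eta_j(\mu)^2$ for all
finite signed measures $\mu$ on $[0,a]$.
\item[(b)] $W_1^\sigma(Q,Q')\le C\sum_j\rho^j(j+1)^{-3/4}|\eta_j(Q-Q')|$.
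\item[(c)] For $j\ge1$ and $x\le j$,
$|B_j(x)|\sqrt{P(x)}\le e^{C\sqrt j+j/2}\,3^{x-j}$. For all $l$ and $x$,
$|d_l(x)|\le CP(x)e^{x/4-l}/\epsilon_l$.
\item[(d)] If $F$ is an entire function of $s$ and $0<\tau<1$, then
$|\int Fv\,\dd\mu_l|\le2\epsilon_l^{-1}\tau^l\max_{|z|=\tau}|F(z+1/z)|$.
\end{itemize}
\end{lemma}

The last two lemmas are standard; the second is a form of Cartan's minimum
modulus theorem \citep{levin1996}. We include their short proofs.

\begin{lemma}\label{lem:hermite}
For each $q>0$ there is a constant $C_q$ such that
$|\phi^{(j)}(u)|\le C_q\sqrt{j!}\,(j+1)^{-1/4}e^{-q|u|}$ for all $j\ge0$ and
$u\in\mathbb R$.
\end{lemma}

\begin{lemma}\label{lem:cartan}
There is an absolute constant $C_0$ with the following property. Let $F$ be
analytic with $|F|\le1$ on the closed disk $|z|\le3/4$, and suppose that
$\max_{|z|=1/4}|F|\ge\varepsilon>0$. Then
$\min_{|z|=\tau}|F|\ge\varepsilon^{C_0}$ for some $\tau\in[1/4,1/2]$.
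\end{lemma}

\subsection{Proofs of Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The derivative of the average log-likelihood at $\hat Q$ in the direction of
$\delta_\theta$ is $\psi(\theta)$, so $\psi\le0$. Since $\psi$ is continuous and
$\int\psi\,\dd\hat Q=0$, part (a) follows.

Integrating $\psi\le0$ against $Q$ gives $\sum_xph/\hat h\le1$. By Jensen's
inequality, $\sum_x2p\hat h/(h+\hat h)\ge1$, that is,
$\sum_xp\Delta/(h+\hat h)\le0$. On the other hand,
$\sum_xh\Delta/(h+\hat h)=D^2/2$, because $\sum_x\Delta=0$. Subtracting gives
(b).

In (b), use Cauchy--Schwarz for $x\le M$ and $|\Delta|\le h+\hat h$ for $x>M$.
This gives the inequality in (c), and hence
$\E D^2\le4(M+1)/n+8\Prob(X_1>M)$. Since $h(x)\le g(0)w(x)a^x$ decays
geometrically, we may take $M=C\log n$. In the Poisson model, take $M=2k_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:twopoint}]
Suppose that $D(Q,Q')\le n^{-1/2}$. Then
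$\sum_x(h_Qh_{Q'})^{1/2}\ge1-1/(2n)$, so the two laws of the sample have
Hellinger affinity at least $1/2$. Their pointwise minimum therefore has mass at
least $1/8$. By the triangle inequality, $\Rn\ge W_1^\sigma(Q,Q')/16$.

Otherwise, put $q:=1/(\sqrt n\,D(Q,Q'))<1$, and apply the first case to the pair
$\frac12(Q+Q')\pm\frac q2(Q-Q')$. This replacement multiplies both $D$ and
$W_1^\sigma$ by $q$. For the last claim, take $Q=\delta_0$ and $Q'=\delta_a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Since some $X_i$ is positive, $\hat Q\ne\delta_0$. Put
\[
\hat m_x:=x!\,\hat h(x)=\int\theta^xe^{-\theta}\dd\hat Q,\qquad
\lambda:=(\hat m_2/\hat m_0)^{1/2}\in(0,a].
\]
By Jensen's inequality and $\theta\le a$,
\begin{equation}\label{eq:mom}
\hat m_x\ge e^{-a}\lambda^x\quad(x\ne1),\qquad
\hat m_1\ge e^{-a}\lambda^2/a,\qquad \hat m_2\le\lambda^2 .
\end{equation}
The entire function
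\[
F(z):=e^z\psi(z)=\sum_x\{p(x)-\hat h(x)\}\,z^x/\hat m_x
\]
is a polynomial minus $e^z$, so it is not identically zero. By
Lemma~\ref{lem:basic}(a), $\hat Q$ has finite support, and each atom in $(0,a)$
is a zero of $F$ of order at least two. List the atoms as
$\theta_1,\dots,\theta_N$, repeating those in $(0,a)$ twice, and put
$\omega_l(\theta):=\prod_{i\le l}(\theta-\theta_i)$. Then $\omega_N$ divides $F$,
vanishes on the support of $\hat Q$, and has constant sign on $[0,a]$. We will
often use $|Z_x|\le S\sqrt{x+1}$.

\medskip\noindent{\bf Step 1.} We show that
\begin{equation}\label{eq:Dbound}
D\le CS\sqrt{(N+\lambda^{-2})/n}.
\end{equation}
Let $\dd\mu:=e^{-\theta}\dd(Q-\hat Q)$, whose $x$-th moment is $x!\,\Delta(x)$.
For $x\ge N$, Newton's interpolation formula reads
\[
\theta^x=\sum_{l<N}\gamma_l\,\omega_l(\theta)+\gamma_N(\theta)\,\omega_N(\theta).
\]
Here $\gamma_l$ is a divided difference of order $l$ at points of $[0,a]$, so
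$|\gamma_l|\le\binom xla^{x-l}$. The measure $\omega_N\,\dd\mu$ has constant sign.
Also, the coefficients of $\omega_l$ have absolute sum at most $(1+a)^l$. Hence
\[
x!\,|\Delta(x)|\le\sum_{l\le N}\binom xla^{x-l}\Big|\int\omega_l\,\dd\mu\Big|
\le(1+2a)^x\max_{i\le N}i!\,|\Delta(i)|\le C^xD\sqrt{N!}\,,
\]
where the last step uses $|\Delta(i)|\le D\sqrt{2a^i/i!}$. For $x\ge2N$ we have
$N!\le\sqrt{x!}$, so \eqref{eq:mom} gives
\[
|\Delta(x)|/\sqrt{\hat h(x)}\le DC^x\lambda^{-x/2}(x!)^{-1/4}.
\]
This is at most $2^{-x}D$ for $x>M:=\lceil C(N+\lambda^{-2})\rceil$.
Lemma~\ref{lem:basic}(b) now yields
\[
\tfrac12D^2\le\frac D{\sqrt n}\Big\{\Big(\sum_{x\le M}Z_x^2\Big)^{1/2}
+\sum_{x>M}2^{-x}|Z_x|\Big\},
\]
and \eqref{eq:Dbound} follows.

\medskip\noindent{\bf Step 2.} We show that
\begin{equation}\label{eq:starbound}
\|\Delta\|_*\le C(\lambda D+D^2+S/\sqrt n).
\end{equation}
The ratio $(h+\hat h)/P$ is nonincreasing. By \eqref{eq:min} and \eqref{eq:mom},
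it is at most $C(\lambda^2+D^2)$ for $x\ge2$. So
\[
\sum_{x\ge2}\Delta(x)^2/P(x)\le CD^2(\lambda^2+D^2),\qquad\text{and hence}\qquad
\sum_{x\ge2}x|\Delta(x)|\le CD(\lambda+D).
\]
Since $\sum_x\Delta(x)=0$, it remains to bound $|\Delta(1)|$.

The ratios $q_x:=\hat m_{x+1}/\hat m_x$ are nondecreasing and at most $a$. If
$q_1=a$, then $\hat h(1)\le\lambda^2/a$, and \eqref{eq:min} gives
$|\Delta(1)|\le CD(\lambda+D)$. Suppose that $q_1<a$. The function
$\theta(a-\theta)F'(\theta)$ vanishes at every atom of $\hat Q$. Integrating it
against $e^{-\theta}\dd\hat Q$ gives
\[
\sum_{x\ge1}x\,(a-q_x)\{p(x)-\hat h(x)\}=0 .
\]
Hence $|p(1)-\hat h(1)|\le\sum_{x\ge2}x|p(x)-\hat h(x)|$, and therefore
\[
|\Delta(1)|\le\sum_{x\ge1}x|p(x)-h(x)|+\sum_{x\ge2}x|\Delta(x)|
\le CS/\sqrt n+CD(\lambda+D).
\]
This proves \eqref{eq:starbound}.

\medskip\noindent{\bf Step 3.} Let $J:=\lfloor c_0\lambda^2N\rfloor$, where the
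constant $c_0\in(0,1)$ is chosen below. The second assertion of the lemma follows
from \eqref{eq:Dbound} and \eqref{eq:starbound}. For the first, we may assume
$J\ge1$, so that $\lambda^2N\ge1$. Then \eqref{eq:mom} and \eqref{eq:Dbound} give,
for all $x$,
\[
\hat m_x\ge c\lambda^x/\sqrt N,\qquad
|p(x)-\hat h(x)|\le CS\sqrt{N(x+1)a^x/(n\,x!)}\,.
\]
On the circle $|z|=R:=\lambda\sqrt N$, it follows that
\[
|F(z)|\le\frac{CSN}{\sqrt n}\sum_x\sqrt{\frac{(x+1)(aN)^x}{x!}}
\le\frac S{\sqrt n}\,e^{C'N},
\]
where $C'>0$ depends only on $a$. Put $\kappa:=e^{-C'-1}/4$, and require
$4a\sqrt{c_0}\le\kappa$. Then $\kappa R\ge4a\sqrt J$. By the maximum principle
for $F/\omega_N$, on $|z|=\kappa R$ we have
\[
|F(z)|\le\Big(\frac{\kappa R+a}{R-a}\Big)^N\frac{Se^{C'N}}{\sqrt n}
\le(4\kappa)^N\frac{Se^{C'N}}{\sqrt n}=\frac{Se^{-N}}{\sqrt n}.
\]
Cauchy's inequality and $\hat m_x\le a^x$ now give
\[
|p(x)-\hat h(x)|\le Se^{-N}n^{-1/2}\,(4\sqrt J)^{-x}.
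\]
By Lemma~\ref{lem:charlier}, $|(b_j,p-\hat h)|\le2C^jSe^{-N}n^{-1/2}$ for
$1\le j\le J$. Since $J\le c_0a^2N$, these bounds sum to at most $CS/\sqrt n$ if
$c_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:charlier}]
Define $b_j$ by the generating function
\[
E_u(x):=v(0)\,(\theta_0/a+u)^xe^{-\theta_0u}
=\sum_jb_j(x)\sqrt{a^j/j!}\;u^j .
\]
Direct summation gives $(E_u,E_{u'}P)=e^{auu'}$ and
$(E_u,f(\cdot\given\theta))=v(\theta)e^{u(\theta-\theta_0)}$. Comparing
coefficients gives the orthonormality and the stated formula. If $b\in L^2(P)$ is
orthogonal to every $b_j$, then the entire function $\sum_xb(x)P(x)z^x$ vanishes,
so $b=0$. The pointwise bound is Cauchy's inequality on $|u|=\sqrt j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:maximal}]
We have $\E|Z_x|\le2\sqrt{nh(x)}$, and $h(x+1)\le h(x)/2$ for $x\ge2a$. So the sum
of $\E|Z_x|$ over all $x$ with $nh(x)<1$ is at most $C$.

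For the other cells, let $I_L:=\{x<2^L:nh(x)\ge1\}$ and
$S_L:=\sum_{x\in I_L}Z_x^2$. Then $S_L=|\sum_iY_i|^2$, where the vectors
\[
Y_i:=\big(\{\mathbf 1(X_i=x)-h(x)\}/\sqrt{nh(x)}\big)_{x\in I_L}
\]
are i.i.d.\ and centered, with covariance at most $I/n$. From
$|Y_1|^2\le\mathbf 1(X_1\in I_L)/(nh(X_1))+1/n$ we get
$\E|Y_1|^4\le4\cdot2^L/n$. Thus $\E S_L\le2^L$ and
\[
{\rm Var}(S_L)\le n\,\E|Y_1|^4+2n^2\,\E(Y_1\cdot Y_2)^2\le6\cdot2^L .
\]
Hence $\E\sup_L2^{-L}S_L\le1+\sqrt6\sum_L2^{-L/2}$. The lemma follows because
\[
S\le\Big(2\sup_L2^{-L}S_L\Big)^{1/2}+\sum_{x:\,nh(x)<1}|Z_x| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cheb}]
(a) Write $\xi_j:=(b_j,h_\mu)=\epsilon_j\int s^jv\,\dd\mu$, so that
$\|h_\mu\|_*^2=\sum_j\xi_j^2$. Recall that
\begin{equation}\label{eq:chebid}
U_j=\sum_{i\le j/2}(-1)^i\binom{j-i}is^{j-2i},\qquad
s^j=\sum_{i\le j/2}\Big\{\binom ji-\binom j{i-1}\Big\}U_{j-2i}.
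\end{equation}
All the coefficients are at most $\binom ji$ in modulus. For $j\ge2i$,
\[
\binom ji\frac{\epsilon_j}{\epsilon_{j-2i}}
=\frac{(a/16)^i}{i!}\prod_{l=0}^{i-1}\Big(\frac{j-l}{j-i-l}\Big)^{1/2}
\le\frac{(a/16)^i}{i!}\binom{2i}i^{1/2}\le\frac{(a/8)^i}{i!}.
\]
So the coefficient of $b_{j-2i}$ in $B_j$ is at most $(a/8)^i/i!$ in modulus, and
\begin{equation}\label{eq:tri}
|\eta_j(\mu)|\le\sum_i\frac{(a/8)^i}{i!}|\xi_{j-2i}|,\qquad
|\xi_j|\le\sum_i\frac{(a/8)^i}{i!}|\eta_{j-2i}(\mu)| .
\end{equation}
Young's convolution inequality gives (a).

(b) Let $\ell$ be 1-Lipschitz with $\ell_\sigma(a/2)=0$, and write $\partial$ for
differentiation. We have
\[
(\partial+\tfrac12)^i\phi_\sigma(y)
=e^{\sigma^2/8-y/2}\,\phi_\sigma^{(i)}(y-\sigma^2/2).
\]
Since $|\ell'|\le1$, Lemma~\ref{lem:hermite} with $q=\sigma$ shows that
$|(\partial+\frac12)^i\ell_\sigma'|\le C\sigma^{-i}\sqrt{i!}\,(i+1)^{-1/4}$. Now
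use the identity
\[
(\partial+\tfrac12)^j=2^{-j}+\sum_{i<j}2^{i+1-j}(\partial+\tfrac12)^i\partial .
\]
The resulting bounds grow faster than geometrically in $i$, so the last one
dominates their sum. Hence
\[
|(\ell_\sigma/v)^{(j)}(a/2)|
=e^{-a/8}\,|(\partial+\tfrac12)^j\ell_\sigma(a/2)|
\le C\sigma^{-j}\sqrt{j!}\,(j+1)^{-3/4}.
\]
Integrate the Taylor series of $\ell_\sigma/v$ at $a/2$ against $v\,\dd\mu$, where
$\mu=Q-Q'$. This gives $W_1^\sigma(Q,Q')\le C\sum_j\rho^j(j+1)^{-3/4}|\xi_j|$, and
\eqref{eq:tri} yields (b).

(d) We have $(1/z-z)U_l(z+1/z)=z^{-l-1}-z^{l+1}$. So $\epsilon_l\int Fv\,\dd\mu_l$,
which is the coefficient of $U_l$ in $F$, is the Laurent coefficient of $z^{-l-1}$
in $(1/z-z)F(z+1/z)$. Apply Cauchy's inequality.

(c) By definition, $\sum_xB_j(x)\theta^x/x!=e^{3a/8+\theta/2}\epsilon_jU_j(s)$. The
zeros of $U_j$ lie in $[-2,2]$, so $|U_j(s)|\le\{4(R+a)/a\}^j$ on $|\theta|=R$.
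Cauchy's inequality with $R=\sqrt{aj}/3$ gives
\[
|B_j(x)|\sqrt{P(x)}\le e^{C\sqrt j}\sqrt{x!/j!}\;(\sqrt j/3)^{j-x}.
\]
The first bound follows from $x!\le j^x$ and $j!\ge(j/e)^j$. For the second, apply
(d) with $F=e^{a-\theta}(\theta/a)^x/v$ and $\tau=1/e$. On that circle,
$|\theta/a|=|1+z|^2/(4|z|)\le\cosh^2(1/2)\le e^{1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hermite}]
In the formula $2\pi\phi^{(j)}(u)=\int(\ii t)^je^{\ii tu-t^2/2}\dd t$, move the
contour to ${\rm Im}\,t=q\,{\rm sgn}(u)$. This gives
\[
|\phi^{(j)}(u)|\le e^{q^2/2-q|u|}\int_0^\infty(t^2+q^2)^{j/2}e^{-t^2/2}\,\dd t .
\]
The range $t\le q$ contributes at most $q(2q)^j$ to the integral. On $t\ge q$,
substitute $y^2=t^2+q^2$ to get at most
$\sqrt2\,e^{q^2/2}\int_0^\infty y^je^{-y^2/2}\dd y$. By Stirling's formula, the
last integral has order $\sqrt{j!}\,(j+1)^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cartan}]
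Rescale to the unit disk. Then $|F(z_0)|\ge\varepsilon$ for some $|z_0|=1/3$, and
we seek $\tau\in[1/3,2/3]$. Write $F=F_0\prod_\alpha\varphi_\alpha$, where
$\varphi_\alpha(z)=(z-\alpha)/(1-\bar\alpha z)$, the product runs over the zeros
of $F$ in the open disk, and $0<|F_0|\le1$ there. By Harnack's inequality,
$-\log|F_0(z)|\le-C\log|F_0(z_0)|$ for $|z|\le2/3$. Next,
\[
\min_{|z|=\tau}|\varphi_\alpha|=\frac{|\tau-|\alpha||}{1-\tau|\alpha|}.
\]
The negative logarithm of this quantity has average at most $C(1-|\alpha|)$ over
$\tau\in[1/3,2/3]$. On the other hand,
\[
-\log|\varphi_\alpha(z_0)|\ge\tfrac12\big(1-|\varphi_\alpha(z_0)|^2\big)
\ge\tfrac14(1-|\alpha|).
\]
Summing over the factors, the average of $-\log\min_{|z|=\tau}|F|$ is at most
$-C_0\log|F(z_0)|$.
\end{proof}

\end{document}
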